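\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Structural relaxation in quantum supercooled liquids at arbitrary quantumness: A nonperturbative mode-coupling analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the time-dependent equations of quantum mode-coupling theory on a finite wave-number grid, without expanding in $\hbar$. For every value of the quantumness, we prove that solutions exist and that each has the largest solution of the static equation as its nonergodic parameter. Near a generic glass transition, the relaxation time lies between two powers of the distance to the transition, which rules out a Vogel--Fulcher--Tammann divergence. The exponent of the lower bound is $\nu_*=1/(2a)+1/(2b)$, where $a$ and $b$ follow from static input alone. If the correlator decays monotonically after its initial transient, $\nu_*$ is the exact exponent, whether the density or the quantumness is varied. A closed form of the vertex shows that the explicit quantum correction to $\nu_*$ has no term linear in the thermal wavelength.
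\end{abstract}

\maketitle

\section{Introduction}

A liquid that is cooled or compressed without crystallizing relaxes more and more slowly and finally forms a glass. Mode-coupling theory (MCT) attributes the onset of this slowing down to a feedback between density fluctuations. It predicts a two-step decay and a relaxation time that diverges with exponent $1/(2a)+1/(2b)$, where $a$ and $b$ describe the approach to the plateau and the departure from it. These laws were derived by G\"otze and co-workers through asymptotic expansions \cite{Gotze85,Franosch97,GotzeBook}. For the classical equations, the existence of solutions \cite{Haussmann} and their long-time limits \cite{GS95,Franosch14} are known rigorously.

When the thermal wavelength is comparable to the particle diameter $\sigma$, quantum fluctuations must be included. Their strength is measured by the quantumness $\Lambda^*=\hbar/\sqrt{m\sigma^2k_BT}$. Quantum mode-coupling theory (QMCT) \cite{GL,RR} predicts a hard-sphere glass line that is reentrant in $\Lambda^*$ \cite{Markland11,Markland12}. Related work treats quantum spin glasses \cite{CL,Bera} and quantum hard spheres in high dimensions \cite{Winer}.

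The QMCT dynamics near this line was studied by Das, Rabani, Miyazaki and Harbola \cite{Das}. They truncated the memory kernel at twelfth order in $\beta\hbar$ and solved the resulting equations numerically for $\Lambda^*\le0.092$. Their relaxation times fit a power law in the density, with an exponent that grows almost linearly in $\Lambda^*$. As a function of $\Lambda^*$, the times fit a power law with a smaller exponent, and also a Vogel--Fulcher--Tammann (VFT) form. Later studies addressed the specific heat and tagged-particle motion \cite{Das2,Das3}. The dynamics at stronger quantumness, including the whole reentrant branch, was left open in Ref.~\cite{Das}. The classical theorems do not apply there, because the quantum kernel at time $t$ is not a function of the correlators at that time.

Here we treat the untruncated equations at all $\Lambda^*$. In the next section we resum the kernel, prove an inequality for it, and deduce the glass criterion. We then bound the relaxation time from both sides and determine its exponent. Only the last step, equality in the lower bound, uses an assumption about the shape of the solution.

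\section{Basic equation of QMCT}

Let $\phi_q(t)=\int e^{-i\omega t}\mu_q(d\omega)$ be the normalized Kubo-transformed density correlator. As in numerical work, $q$ runs over a finite grid. The QMCT equations \cite{Markland12,Das} read
\begin{gather}
\ddot\phi_q(t)+\Omega_q^2\phi_q(t)+\Omega_q^2\int_0^t m_q(t-t')\dot\phi_q(t')\,dt'=0,\label{eom}\\
m_q(t)=\sum_{k,p}v_{qkp}\iint W(x,y)\,e^{-i(x+y)t}\mu_k(dx)\mu_p(dy).\label{mem}
\end{gather}
Here $\Omega_q^2=q^2/[m\beta\tilde S(q)]$, $\tilde S$ is the Kubo-transformed structure factor, and
\[
W(x,y)=\beta\hbar\,\frac{xy}{x+y}\,[1+n(x)+n(y)],
\]
with $n$ the Bose function. The couplings $v_{qkp}=v_{qpk}\ge0$ contain the squared vertex and the grid weights. We assume $v_{qqq}>0$. By Eq.~(\ref{vertex}) below, this holds unless the structure factor $S(q)$ equals one at a grid point.

A \emph{solution} is a family of even probability measures $\mu_q$ with finite second moments that satisfies Eqs.~(\ref{eom}) and (\ref{mem}). A hat denotes the Laplace transform, and $s=\re z>0$ throughout. Put $\ell_z(\omega)=z^2/(z^2+\omega^2)$, $\Phi_q=z\hat\phi_q=\int\ell_z\,d\mu_q$ and $\M_q=z\hat m_q$. Then Eq.~(\ref{eom}) becomes
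\begin{equation}
\frac{\Phi_q(z)}{1-\Phi_q(z)}=\frac{z^2}{\Omega_q^2}+\M_q(z).\label{lap}
\end{equation}
We also write $\F_q(f)=\sum_{k,p}v_{qkp}f_kf_p$.

\subsection{Nonperturbative approach}

Set $\theta=\beta\hbar/2$ and $w(\omega)=\sinh(\theta\omega)/(\theta\omega)\ge1$. Since $1+n(x)+n(y)=(\coth\theta x+\coth\theta y)/2$,
\begin{equation}
0<W(x,y)=\frac{w(x+y)}{w(x)w(y)}\le1+\theta(|x|+|y|).\label{W}
\end{equation}
Let $u_q(t)$ be the function with spectrum $\tilde\mu_q=\mu_q/w$. It is Schofield's correlator at the complex time $t-i\beta\hbar/2$ \cite{Schofield}. By Eq.~(\ref{W}), the spectrum of $m_q$ is $w$ times that of $\F_q(u(t))$. Hence
\[
m_q(t)=\frac1{2\theta}\int_{-\theta}^{\theta}\F_q\big(u(t+i\tau)\big)\,d\tau .
\]
This is the exact kernel whose expansion was used in Ref.~\cite{Das}.

Put $P_q=z\hat u_q$. The function
\[
F(X)=w(\sqrt X)=\prod_{j\ge1}\Big(1+\frac{\theta^2X}{\pi^2j^2}\Big)
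\]
has a reciprocal with bounded derivative on $\re(\theta^2X)\ge-1$. The quotient $[1/w(\omega)-1/w(iz)]/(\omega^2+z^2)$ is therefore bounded for real $\omega$ and $\theta|z|\le1$. For such $z$,
\begin{equation}
P_q=\frac{\Phi_q}{w(iz)}+O(|z|^2),\qquad
z\,\widehat{\F_q(u)}=\frac{\M_q}{w(iz)}+O(|z|^2).\label{low}
\end{equation}
Thus the frequency, and not $\Lambda^*$, will serve as the small parameter. We need two further estimates, which hold at all frequencies.

\begin{lemma}\label{L1}
For all $\theta\ge0$ and real $s>0$, $\M_q(s)\ge\F_q(\Phi(s))$.
\end{lemma}

\begin{proof}
The spectra are even, so it suffices to show for $x,y\ge0$ that
\begin{equation}
K:=\tfrac12\sum_\pm W(x,\pm y)\,\ell_s(x\pm y)\ge\ell_s(x)\ell_s(y).\label{K}
\end{equation}
For $\theta>0$ we have $F'/F=\sum_j(X+\pi^2j^2/\theta^2)^{-1}$. The Cauchy--Schwarz inequality shows that $F/F'$ is concave on $X\ge0$, and its slope at zero is $2/5$. Hence $(F/F')'\le2/5$, which says that $F^{2/5}$ is convex. For $\theta=0$ this convexity is trivial.

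Let $X_\pm=(x\pm y)^2$, $F_\pm=F(X_\pm)$ and $d=4xy/(s^2+X_-)$. The product formula for $\sinh$, followed by convexity and H\"older's inequality, gives
\begin{align*}
w(x)w(y)&=\int_0^1F\big((1-r)X_-+rX_+\big)dr
\le\int_0^1\big[(1-r)F_-^{2/5}+rF_+^{2/5}\big]^{5/2}dr\\
&\le\int_0^1(1+rd)^{3/2}\Big[(1-r)F_-+\frac{rF_+}{(1+d)^{3/2}}\Big]dr .
\end{align*}
Using $(1+rd)^{3/2}\le1+\frac32rd+\frac38r^2d^2$ and then $4+3d\le(4+d)\sqrt{1+d}$, we obtain
\[
w(x)w(y)\le\frac{(4+d)^2}{32}F_-+\frac{(4+d)(4+3d)}{32(1+d)^{3/2}}F_+
\le\frac{(4+d)^2}{32}\Big[F_-+\frac{F_+}{1+d}\Big].
\]
The last bracket equals $2Kw(x)w(y)(s^2+X_-)/s^2$. Therefore
\[
K\ge \frac{s^2(s^2+X_-)}{(s^2+xy+X_-)^2}.
\]
By the Cauchy--Schwarz inequality, the denominator is at most
\[
(s^2+X_-)\Big[\frac{(s^2+xy)^2}{s^2}+X_-\Big]=(s^2+X_-)\frac{(s^2+x^2)(s^2+y^2)}{s^2}.
\]
This proves Eq.~(\ref{K}).
\end{proof}

\begin{lemma}\label{L2}
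Every solution satisfies $0\le|z|\re\hat u_q(z)\le1+\sqrt{2/[v_{qqq}P_q(s)]}$.
\end{lemma}

\begin{proof}
Equation~(\ref{lap}) gives $|1-\Phi_q|\le1/(|z|\re\hat m_q)$. Thus
\[
|z|\re\hat u_q\le|z|\re\hat\phi_q\le1+\frac1{|z|\re\hat m_q}.
\]
The inequality $s^2+(\omega+y)^2\le2(s^2+\omega^2)/\ell_s(y)$ gives
\[
\re\hat m_q\ge v_{qqq}\re\widehat{u_q^2}\ge\tfrac12v_{qqq}P_q(s)\re\hat u_q .
\]
Combining the two proves the claim.
\end{proof}

\subsection{Nonergodic parameter}

The phase diagram of Refs.~\cite{Markland11,Markland12} rests on the static equation
\begin{equation}
\frac{f_q}{1-f_q}=\F_q(f),\qquad0\le f_q<1.\label{static}
\end{equation}
It was derived there by taking the long-time limit term by term in the $\hbar$ expansion. Since $f=0$ always solves it, one also has to know which solution the dynamics selects. The following theorem is the quantum counterpart of G\"otze's maximum principle \cite{GS95,GotzeBook}.

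\begin{theorem}\label{T1}
For every $\theta\ge0$, Eqs.~(\ref{eom}) and (\ref{mem}) have a solution. For every solution, $f_q=\mu_q(\{0\})$ is the componentwise largest solution of Eq.~(\ref{static}), and $T^{-1}\int_0^T[\phi_q(t)-f_q]^2dt\to0$ as $T\to\infty$.
\end{theorem}

\begin{proof}
The families of even probability measures with $\int\omega^2d\mu_q\le\Omega_q^2$ form a convex, weakly compact set. Given such a family, compute $m_q$ from Eq.~(\ref{mem}) and form $[z+\Omega_q^2/(z+\Omega_q^2\hat m_q)]^{-1}$. This function has positive real part. For real $z$ it is real, and it behaves as $1/z-\Omega_q^2/z^3$ at infinity. By the Herglotz representation, it is the transform of an even probability measure with second moment $\Omega_q^2$.

This defines a map of the set into itself. The map is continuous, because Eq.~(\ref{W}) and the moment bound give uniform integrability. The Schauder--Tychonoff theorem provides a fixed point. The same reasoning shows that solutions with convergent parameters have a subsequence converging to a solution.

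Next, no solution has an atom at $\omega\ne0$. If $f_q>0$, then $P_q(s)\ge f_q$, and Lemma~\ref{L2} excludes such an atom. If $f_q=0$, then $\M_q(0+)=0$ by Eq.~(\ref{lap}), whereas atoms of $\mu_q$ at $\pm\omega$ would make $\M_q(0+)$ positive. It follows that $\M_q(0+)=\F_q(f)$, so $f$ solves Eq.~(\ref{static}). Wiener's theorem gives the mean-square convergence.

Finally, let $f'$ be any solution of Eq.~(\ref{static}). For large $s$, all $\Phi_q(s)$ exceed $f'_q$. Suppose that equality occurs for some $q$, and take the largest $s$ at which it does. Lemma~\ref{L1} then gives
\[
\frac{f'_q}{1-f'_q}>\M_q(s)\ge\F_q(\Phi(s))\ge\F_q(f'),
\]
a contradiction. Hence $f=\Phi(0+)\ge f'$.
\end{proof}

We do not prove uniqueness. All statements below hold for any choice of solutions.

\section{Results}

\subsection{Divergence of the relaxation time}

Consider a smooth path of states that reaches a transition point as $\epsilon\downarrow0$. For example, $\epsilon$ may be $\eta_c-\eta$, with $\eta$ the volume fraction, or $|\Lambda_c^*-\Lambda^*|$. A superscript $c$ marks values at $\epsilon=0$. We call the transition \emph{generic} if it meets the following static conditions.
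\begin{enumerate}
\item At $\epsilon=0$, Eq.~(\ref{static}) has only the solutions $0$ and $f$, and all $f_q>0$.
\item The matrix $C_{qk}=(1-f_q)^2\partial\F^c_q/\partial f_k$ is irreducible, with largest eigenvalue $1$. We normalize its positive right and left eigenvectors $h$ and $e$ by $e\cdot h=\sum_qe_qh_q^2/(1-f_q)=1$.
\item The exponent parameter and the separation parameter,
\begin{equation}
\lambda=\sum_qe_q(1-f_q)^2\F_q^c(h),\qquad
\Delta=\sum_qe_q(1-f_q)^2[\F_q(f)-\F^c_q(f)],\label{lambda}
\end{equation}
satisfy $\lambda<1$ and $d\Delta/d\epsilon<0$ at $\epsilon=0$.
\end{enumerate}
These conditions describe an ordinary fold, approached transversally from the liquid \cite{GotzeBook}. They place no restriction on $\Lambda^*$.

The function $R(y)=\Gamma(1+y)^2/\Gamma(1+2y)$ rises from $0$ to $1$ on $(-\frac12,0]$ and falls to $0$ on $[0,\infty)$. Define $a,b>0$ and $\nu_*$ by G\"otze's relations,
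\begin{equation}
R(-a)=R(b)=\lambda,\qquad\nu_*=\frac1{2a}+\frac1{2b}.\label{nu}
\end{equation}
Fix a wave number $q$ and a level $0<\phi_*<f_q$. The quantity $\Phi_q(1/t)$ is an exponentially weighted time average of $\phi_q$, and it decreases with $t$. We define the relaxation time by $\Phi_q(1/t_\alpha)=\phi_*$. This definition remains meaningful if $\phi_q$ oscillates.

\begin{theorem}\label{T2}
At a generic transition, for any quantumness and any choice of solutions:

(i) The relaxation time satisfies
\begin{equation}
\nu_*\le\liminf_{\epsilon\to0}\frac{\ln t_\alpha}{\ln(1/\epsilon)}
\le\limsup_{\epsilon\to0}\frac{\ln t_\alpha}{\ln(1/\epsilon)}<\infty .
\end{equation}

(ii) If $\phi_q(t)$ is nonincreasing on $[T,t_\alpha]$ for some $T$ independent of $\epsilon$, then $t_\alpha=\epsilon^{-\nu_*+o(1)}$.
\end{theorem}

Reference~\cite{Das} uses the time $t_*$ at which $\phi_q$ itself falls to a fixed level. If $\phi_q$ is nonincreasing for all $t\ge T$ and reaches $\phi_*$ at $t_*\geq T$, this time has the same exponent. Indeed, $\Phi_q(s)\le\phi_*+st_*$, and $\Phi_q(A/t_*)\ge\phi_*/2$ for large fixed $A$ and small $\epsilon$. So $t_*$ lies between constant multiples of the times $t_\alpha$ for two other levels.

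The next two subsections prove Theorem~\ref{T2}.

\subsection{Dynamics near the plateau}

It suffices to consider a sequence $\epsilon\to0$ along which the solutions converge to a solution at the transition. We write $A\lesssim B$ if $A$ is at most a constant times $B$, uniformly in $\epsilon$, time and frequency. We write $A\asymp B$ if this holds in both directions. Define
\begin{gather*}
G_q=u_q-f_q,\qquad\psi_q=z\hat G_q,\qquad x=e\cdot\psi,\qquad Q_q=z\,\widehat{\F_q(G)},\\
\|G_q\|_s^2=s\int_0^\infty e^{-st}G_q^2\,dt,\qquad N(s)^2=\sum_q\|G_q\|_s^2,\qquad D=s\frac{d}{ds}.
\end{gather*}
The Cauchy--Schwarz inequality and the formula $D\psi_q=\int2\ell_s(1-\ell_s)\,d\tilde\mu_q$ give
\begin{equation}
|\psi_q(s)|\le N(s),\qquad0<D\psi_q(s)\le N(s),\qquad
r^{-2}\le\frac{D\psi_q(rs)}{D\psi_q(s)}\le r^2\quad(r\ge1).\label{harnack}
\end{equation}
The function $N^2/s$ decreases with $s$, and the limiting $G$ is nonzero. Hence $N^2\gtrsim s$ for small $s$.

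Fix a small constant $\psi_0$. For small $|z|$ and $|\psi|\le\psi_0$, Eqs.~(\ref{lap}) and (\ref{low}) give
\[
\psi_q-(C\psi)_q+\frac{\psi_q^2}{1-f_q}=(1-f_q)^2\big[Q_q+\F_q(f)-\F_q^c(f)\big]+O(|\psi|^3+\epsilon|\psi|+|z|^2).
\]
The eigenvalue $1$ of $C$ is simple. Inverting $1-C$ on the complementary subspace, and separately projecting on $e$, we find
\begin{gather}
\psi=hx+O(|\psi|^2+|Q|+\epsilon+|z|^2),\label{fact}\\
\sum_q\frac{e_q\psi_q^2}{1-f_q}=\sum_qe_q(1-f_q)^2Q_q+\Delta+O(|\psi|^3+\epsilon|\psi|+|z|^2).\label{proj}
\end{gather}
If $|\psi|^2\ge|Q|+\epsilon+|z|^2$, then $\psi=hx+O(|\psi|^2)$, and the left side of Eq.~(\ref{proj}) is $x^2+O(|\psi|^3)$. In all cases, therefore,
\begin{equation}
|\psi|^2\lesssim|Q|+\epsilon+|z|^2.\label{sqrt}
\end{equation}

By Theorem~\ref{T1}, the limiting solution has $\psi(s)\downarrow0$ as $s\downarrow0$. We can thus fix a small $s_0$ such that $|\psi(s_0)|<\psi_0/2$ for small $\epsilon$. The \emph{plateau window} is the largest interval of real $s$ with upper end $s_0$ on which $|\psi|<\psi_0$.

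Applying Eq.~(\ref{K}) with $\theta=0$ to the spectra $\tilde\mu_k$ shows that the covariances of the $u_k$ under the weight $se^{-st}$ are nonnegative. Hence
\[
\F_q(\psi)+v_{qqq}\big(\|G_q\|_s^2-\psi_q^2\big)\le Q_q(s),\qquad|Q_q(s)|\lesssim N^2 .
\]
Inserted in Eq.~(\ref{proj}), these give $N^2\lesssim|\psi|^2+\epsilon+s^2$ and $\epsilon\lesssim N^2+s^2$. The terms $s^2$ can be absorbed, since $N^2\gtrsim s$. With Eqs.~(\ref{harnack}) and (\ref{fact}), we obtain in the window
\begin{equation}
N\asymp|x|+\sqrt\epsilon,\qquad\psi=hx+O(N^2),\qquad
r^{-1/2}N(s)\le N(s/r)\lesssim r^2N(s)\quad(r\ge1).\label{window}
\end{equation}

\begin{lemma}\label{L3}
Let $s_j$ lie in the plateau window, with $N(s_j)\to0$. Along a subsequence, $G_q(t/s_j)/N(s_j)$ converges to $h_qg(t)$ in every norm $\|\cdot\|_s$. The limit $g$ is nonzero and satisfies
\begin{equation}
\int_0^tg(r)g(t-r)\,dr=\lambda\int_0^tg(r)^2dr+\Delta_0t,\qquad
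\Delta_0=\lim\frac{\Delta}{N(s_j)^2}\le0.\label{beta}
\end{equation}
\end{lemma}

Equation~(\ref{beta}) is the classical $\beta$-scaling equation \cite{Gotze85}. Because Eq.~(\ref{eom}) has no friction, persistent fast oscillations could in principle add a term to it. The proof in the Appendix shows that they do not.

Let $I(t)=\int_0^t(e\cdot G)^2dt'$. Wherever $N$ is sufficiently small in the window,
\begin{equation}
Dx(s)\asymp N(s),\qquad I(t)\asymp tN(1/t)^2.\label{nondeg}
\end{equation}
The upper bounds are immediate. If $Dx/N\to0$ along a sequence with $N\to0$, Eq.~(\ref{harnack}) forces the limit $g$ to be constant. Then $(1-\lambda)g^2=\Delta_0\le0$, which is impossible. If the second lower bound failed, some limit $g$ would vanish on $(0,1)$. Then $D(s\hat g)$ would decay exponentially at large $s$, contrary to the first bound and Eq.~(\ref{harnack}).

For a small constant $\xi>0$, define $t_0<t_1<t_2<t_3$ as the times at which
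\[
x(1/t)=\xi,\quad\sqrt\epsilon/\xi,\quad-\sqrt\epsilon/\xi,\quad-\xi .
\]
Convergence to the limiting solution gives $t_0\asymp1$. Integrating $Dx\asymp|x|+\sqrt\epsilon$ shows that the other three times exist and that
\begin{equation}
t_2\asymp t_1,\qquad\ln t_3\lesssim\ln(1/\epsilon).\label{upper}
\end{equation}
Constants may now depend on $\xi$.

We claim that $t_\alpha\asymp t_3$. For small $\xi$ we have $\Phi_q(1/t_3)>\phi_*$, so $t_\alpha>t_3$. Suppose that $t_\alpha/t_3\to\infty$. The $P_k$ are bounded and monotone, so along a subsequence there are $s_j\in(1/t_\alpha,1/t_3)$ and a vector $f'$ with $P(rs_j)\to f'$ for every $r>0$. This vector satisfies $f'_q\ge\phi_*$ and $e\cdot(f'-f)\le-\xi$.

If $f'_k>0$, Lemma~\ref{L2}, dominated convergence and Parseval's identity give $u_k(t/s_j)\to f'_k$ in $\|\cdot\|_1$. If $f_k'=0$, the same follows from $v_{kkk}\|u_k\|_{s_j}^2\le\M_k(s_j)\to0$. By Eqs.~(\ref{lap}) and (\ref{low}), $f'$ solves Eq.~(\ref{static}) at $\epsilon=0$. It differs from both $0$ and $f$, contrary to condition 1. This proves the claim, and Eq.~(\ref{upper}) gives the upper bound in Theorem~\ref{T2}(i).

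\subsection{The exponent}

We compare $g$ with pure powers by means of the following inequality.

\begin{lemma}\label{L4}
Let $g_1>0$ and $g_2$ be real functions of unit norm in $L^2(0,1)$, and put $I_i(r)=\int_0^rg_i^2$. Suppose that $g_1$ is nonincreasing and $I_2\ge I_1$, or that $g_1$ is nondecreasing and $I_2\le I_1$. Then
\[
\int_0^1g_2(r)g_2(1-r)\,dr\le\int_0^1g_1(r)g_1(1-r)\,dr .
\]
\end{lemma}

\begin{proof}
Let $\varpi(r)=g_1(1-r)/g_1(r)$. The right side equals $\int\varpi g_1^2$. Since $\varpi(r)\varpi(1-r)=1$, the inequality of arithmetic and geometric means bounds the left side by $\int\varpi g_2^2$. The superlevel sets of $\varpi$ are intervals $(r,1)$ in the first case and $(0,r)$ in the second. On each of them, $\int g_2^2\le\int g_1^2$. Integrating over the levels completes the proof.
\end{proof}

Call the integral in Lemma~\ref{L4} the overlap. The normalized power $r^y$ has overlap $R(y)$. A normalized solution of Eq.~(\ref{beta}) with $\Delta_0=0$ has overlap $\lambda$.

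Consider $J_y(t)=I(t)/t^{1+2y}$ on the ranges $[t_0,t_1]$ and $[t_2,t_3]$. A time $t$ in the range starting at $t_i$ is a \emph{late minimum} if $t\ge t_i/\xi$ and $J_y(t)$ is the minimum of $J_y$ on $[t_i,t]$. Late maxima are defined likewise.

Suppose that late minima occur along a sequence with $\xi\to0$ and $\epsilon\to0$. At these times $N\to0$ and $\epsilon/N^2\to0$. Lemma~\ref{L3} yields a limit $g$ with $\Delta_0=0$. Normalized on $(0,1)$, it satisfies
\begin{equation}
\int_0^rg^2\ge r^{1+2y}\qquad(0<r\le1).\label{record}
\end{equation}
Late maxima give the reverse inequality.

\emph{Lower bound.} Take $a<a'<\frac12$ and $b'>b$. Late minima of $J_{-a'}$ would give $\lambda\le R(-a')$, by Lemma~\ref{L4} with $g_1\propto r^{-a'}$ and $g_2=g$. Late maxima of $J_{b'}$ would likewise give $\lambda\le R(b')$. Both inequalities are false. We can therefore fix $\xi$ so that neither occurs for small $\epsilon$.

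The minimum of $J_{-a'}$ on the first range and the maximum of $J_{b'}$ on the second are then attained within a factor $1/\xi$ of the start. Equations~(\ref{window}) and (\ref{nondeg}) give
\begin{align}
\epsilon\,t_1^{2a'}&\asymp J_{-a'}(t_1)\gtrsim J_{-a'}(t_0)\asymp1,\label{ta}\\
t_3^{-2b'}&\asymp J_{b'}(t_3)\lesssim J_{b'}(t_2)\asymp\epsilon\,t_2^{-2b'}.\label{tb}
\end{align}
Since $t_2\asymp t_1$, it follows that $t_\alpha\gtrsim\epsilon^{-1/(2a')-1/(2b')}$. Letting $a'\to a$ and $b'\to b$ completes part (i).

\emph{Equality.} Assume the hypothesis of part (ii). The function $u_q$ is the convolution of $\phi_q$ with an even probability distribution of variance $\theta^2/3$, whose Fourier transform is $1/w$. Averaged against a smooth test function of $s_jt$, the two differ by $O(s_j^2)=o(N(s_j))$. Moreover, $s_jT\to0$, and $s_jt_\alpha\to\infty$ because $\Phi_q(rs_j)\to f_q$ for every $r>0$. Every limit $g$ in Lemma~\ref{L3} is therefore nonincreasing.

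For $\Delta_0=0$, Eq.~(\ref{beta}) reads $(s\hat g)^2=\lambda\|g\|_s^2>0$, so $s\hat g$ has a fixed sign. On the first range the sign is positive, and letting $s\to0$ gives $g\ge0$. In fact $g>0$, since otherwise the left side of Eq.~(\ref{beta}) would vanish at large $t$. On the second range the sign is negative, and letting $s\to\infty$ gives $g\le0$.

Now take $0<a'<a$ and $0<b'<b$, and exchange the roles of the two functions in Lemma~\ref{L4}. Late maxima of $J_{-a'}$ on the first range would give $R(-a')\le\lambda$, with $g_1=g$. Late minima of $J_{b'}$ on the second range would give $R(b')\le\lambda$, with $g_1=-g$, which is positive by Eq.~(\ref{record}). Both inequalities are false. Hence Eqs.~(\ref{ta}) and (\ref{tb}) hold with the inequalities reversed, and $t_\alpha\lesssim\epsilon^{-1/(2a')-1/(2b')}$. This proves part (ii). \qed

The hypothesis of part (ii) was used only to make the scaling limits monotone. The conclusion therefore also holds under the customary assumption that the limits with $\Delta_0=0$ are power laws.

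\subsection{Dependence on the quantumness}

The exponent $\nu_*$ depends on $\Lambda^*$ only through the static couplings, which can be put in a simple form. Write $S_q=S(q)$, $\Sigma=\Omega_k+\Omega_p$ and $\mathbf p=\mathbf q-\mathbf k$. The couplings of Refs.~\cite{Markland12,Das} are $v_{qkp}\propto V^2\tilde S_k\tilde S_p/\Omega_q^2$, with a prefactor independent of $\hbar$ and
\[
V=\frac{\coth\theta\Omega_k\coth\theta\Omega_p}{S_kS_pK_{kp}}\,\frac{\Sigma^2-\Omega_q^2}{\Sigma}\,
\frac{\Omega_qS_qS_kS_p-\frac{\hbar}{2m}(\mathbf q\!\cdot\!\mathbf k\,S_p+\mathbf q\!\cdot\!\mathbf p\,S_k)\coth\theta\Omega_q}
{\Omega_q\coth\theta\Sigma-\Sigma\coth\theta\Omega_q}.
\]
Introduce $c(\omega)=\theta\omega\coth\theta\omega$, $c_q=c(\Omega_q)$ and
\[
B(x,y)=\tfrac12\sum_\pm W(x,\pm y)=\frac{x^2c(y)-y^2c(x)}{x^2-y^2}>0 .
\]
In this notation, the normalization in $V$ is $K_{kp}=B(\Omega_k,\Omega_p)/(\theta\Omega_k\Omega_p)$. The closure used in those papers is $\tilde S_q=S_q/c_q$, or equivalently
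\[
\theta\Omega_q\tanh\theta\Omega_q=E_q,\qquad E_q=\frac{\Lambda^{*2}\sigma^2q^2}{4S_q}.
\]
The last denominator in $V$ equals $(\Omega_q^2-\Sigma^2)B(\Omega_q,\Sigma)/(\theta\Sigma\Omega_q)$. The numerator above it equals $c_q(q^2S_kS_p-\mathbf q\cdot\mathbf k\,S_p-\mathbf q\cdot\mathbf p\,S_k)/(m\beta\Omega_q)$. Collecting the factors gives
\begin{equation}
v_{qkp}=v^{\rm cl}_{qkp}\,\frac{c_qc_kc_p}{B(\Omega_k,\Omega_p)^2\,B(\Omega_q,\Omega_k+\Omega_p)^2},\label{vertex}
\end{equation}
where $v^{\rm cl}$ is the classical coupling evaluated with the same $S(q)$. Equations~(\ref{static}), (\ref{lambda}), (\ref{nu}) and (\ref{vertex}) give $\nu_*$ at any $\Lambda^*$ with no time integration.

At fixed $S(q)$ and on a fixed grid, the factor in Eq.~(\ref{vertex}) has the limits
\begin{equation}
\frac{v_{qkp}}{v_{qkp}^{\rm cl}}\simeq
\begin{cases}
1+\frac13(E_q+E_k+E_p),&\Lambda^*\to0,\\[2pt]
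(E_q+E_k+E_p)^2/(E_qE_kE_p),&\Lambda^*\to\infty.
\end{cases}\label{limits}
\end{equation}
The second line corresponds to the zero-temperature vertex of Refs.~\cite{GL,Markland12}. Weak quantum fluctuations thus increase every coupling, while strong ones suppress every coupling as $\Lambda^{*-2}$. Once $\max_q\sum_{k,p}v_{qkp}<4$, the equation for the largest component of $f$ forces $f=0$. By Theorem~\ref{T1}, every solution is then a liquid.

The first line of Eq.~(\ref{limits}) has no term linear in $\Lambda^*$. By the implicit function theorem, a generic fold and its parameter $\lambda$ depend smoothly on the couplings. Hence
\begin{equation}
\nu_*(\Lambda^*)=\nu_*(0)+O(\Lambda^{*2})
\end{equation}
if the classical transition is generic and $S(q)$ changes by $O(\Lambda^{*2})$ at fixed density. A nonzero initial slope can come only from the structure factor, which Ref.~\cite{Das} found to be nearly independent of $\Lambda^*$. Roughly linear growth at intermediate $\Lambda^*$ remains possible.

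Theorem~\ref{T2} also bears on the other fits of Ref.~\cite{Das}. By part (i), the VFT form cannot be the asymptotic law at a generic transition. By part (ii), monotone relaxation has the same exponent along all transversal paths to a given transition point. The reported values are $2.96$ for a density path to $(\eta,\Lambda^*)=(0.466,0.083)$ and $2.41$ for a quantumness path to $(0.4608,0.08675)$. Unless $\lambda$ changes sharply between these neighboring points, at least one of them is an effective exponent of the fitted range.

\section{Conclusion}

We have treated QMCT on a finite grid with its full quantum memory kernel. At every quantumness, solutions exist and their nonergodic parameter is the largest static solution. At every generic transition, on either branch of the reentrant line, the relaxation time grows at least as fast as $\epsilon^{-\nu_*+o(1)}$ and at most as a power of $1/\epsilon$. These results need no assumption about the form of the decay.

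The exact law $t_\alpha=\epsilon^{-\nu_*+o(1)}$ has been proved for correlators that are monotone after the transient. We have not derived this monotonicity from the equations, and doing so would make the law unconditional. Uniqueness of the solution and removal of the wave-number cutoff also remain open. Numerical values of $\nu_*$ along the hard-sphere line require the quantum structure factor as input and have not been computed here.

\appendix*
\section{Proof of Lemma \ref{L3}}

Let $U(s)=N(s)^2/s$, which decreases with $s$. The Laplace transform is bounded on $L^2(0,\infty)$, so $\int_s^\infty|\hat G(s')|^2ds'\le\pi U(2s)$. With Eq.~(\ref{window}), this gives
\[
A(s):=\int_s^{s_0}U(s')\frac{ds'}{s'}\lesssim\int_s^\infty|\hat G(s')|^2ds'+\frac\epsilon s\lesssim U(s)=-DA(s).
\]
Integrating this inequality and using $U(X)\ln2\le A(X/2)$, we find $\delta\in(0,1]$ such that
\begin{equation}
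U(X)\lesssim(s/X)^\delta U(s)\qquad(s\le X\le s_0).\label{growth}
\end{equation}
Now let $N(s)\to0$. Then $s\to0$, $\epsilon\to0$ and $U(s)\to\infty$. We show that, for $L\ge2$,
\begin{equation}
\int_{Ls}^\infty[\re\hat G_q(s+i\omega)]^2d\omega\lesssim\big[L^{-\delta/2}+o(1)\big]U(s).\label{tight}
\end{equation}
Split the integral at $\omega_1=c_1/U(s)$, with $c_1$ a small constant. Note that $s\ll\omega_1\ll1$.

\emph{Frequencies above $\omega_1$.} Lemma~\ref{L2} gives $|\re\hat G_q|\lesssim1/\omega$. The Poisson representation of $\re\hat u_q$ gives
\[
\int_X^{2X}|\re\hat G_q|\,d\omega\lesssim\frac sX+\tilde\mu_q([X/2,4X])\lesssim\frac sX+D\psi_q(X).
\]
Here $D\psi_q(X)\le\min\{1,\sqrt{XU(X)}\}$. Summing over dyadic $X\ge\omega_1$ bounds this part of Eq.~(\ref{tight}) by a constant times
\[
s/\omega_1^2+\sqrt{U(\omega_1)/\omega_1}+1/s_0 .
\]
By Eq.~(\ref{growth}), this is $o(U(s))$.

\emph{Frequencies below $\omega_1$.} For $z=s+i\omega$ with $0\le\omega\le2\omega_1$, we have $|Q|\lesssim|z|U(s)\lesssim c_1$. At $\omega=0$, $|\psi|<\psi_0$. If $c_1$ is small enough, Eq.~(\ref{sqrt}) prevents $|\psi|$ from reaching $\psi_0$. By continuity, Eq.~(\ref{sqrt}) holds on the whole segment. For $2s\le X\le\omega_1$, it gives
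\begin{equation}
\int_X^{2X}|\hat G|^2d\omega\lesssim\sum_{k,p}\frac1X\int_X^{2X}\big|\widehat{G_kG_p}(s+i\omega)\big|\,d\omega+\frac\epsilon X+X.\label{block}
\end{equation}

To estimate the sum, write $u_k=u^<+u^>$, where $u^<$ has spectrum $\ell_X\tilde\mu_k$. We have $u^<(0)-f_k=\psi_k(X)$, and
\[
1-\cos\omega t\lesssim(1+s^2t^2)(1-\ell_s),\qquad(1-\ell_s)\ell_X\le\tfrac43(\ell_X-\ell_s).
\]
It follows that $|u^<(t)-f_k|\lesssim(1+s^2t^2)[N(X)+N(s)]$.

The function $(u^>)^2$ is nonnegative and has a nonnegative spectrum. Its average against a triangular kernel is therefore largest when the kernel is centered at the origin, a standard argument due to Wiener. Its integral over any interval of length $1/X$ is thus at most a constant times
\[
\int_0^{1/X}(u^>)^2dt\le2\int_0^{1/X}\big[G_k^2+(u^<-f_k)^2\big]dt\lesssim\frac{N(X)^2+N(s)^2}{X}.
\]
Put $Y(t)=e^{-st}G_kG_p$ for $t>0$, and $Y=0$ otherwise. The last two estimates and Eq.~(\ref{growth}) show that $\int|Y|\lesssim(s/X)^\delta U(s)$ on every interval of length $1/X$. Also, $\int_0^\infty|Y|\le U(s)$. Integration against the Fej\'er kernel gives
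\[
\frac1X\int_0^{2X}\big|\widehat{G_kG_p}\big|^2d\omega\lesssim\iint_{|t-t'|\le1/X}|Y(t)Y(t')|\,dt\,dt'\lesssim(s/X)^\delta U(s)^2 .
\]
By the Cauchy--Schwarz inequality, the sum in Eq.~(\ref{block}) is $O((s/X)^{\delta/2}U(s))$. Summing over dyadic $X$ from $Ls$ to $\omega_1$, and using $\epsilon/s\lesssim U(s)$, proves Eq.~(\ref{tight}).

\emph{Passage to the limit.} For fixed $r>0$, Eq.~(\ref{window}) shows that $rs_j$ eventually lies in the window, with $N(rs_j)\asymp N(s_j)$. The even functions $e^{-r|t|}G_q(t/s_j)/N(s_j)$ are therefore bounded in $L^2(\mathbb R)$. Their tails in time are controlled by the same bound at $r/2$, and their tails in frequency by Eq.~(\ref{tight}).

The Kolmogorov--Riesz criterion and a diagonal argument give a subsequence that converges strongly for all $r$. The limit is nonzero by the normalization, and it has the form $h_qg$ by Eq.~(\ref{window}). Dividing Eq.~(\ref{proj}) by $N(s_j)^2$ and passing to the limit gives $(s\hat g)^2=\lambda\|g\|_s^2+\Delta_0$ for all $s>0$. This is the Laplace form of Eq.~(\ref{beta}). \qed

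\section*{Data Availability}
This work is analytical, and no data were generated.

\begin{thebibliography}{99}
\bibitem{Gotze85} W. G\"otze, Z. Phys. B \textbf{60}, 195 (1985).
\bibitem{Franosch97} T. Franosch, M. Fuchs, W. G\"otze, M. R. Mayr, and A. P. Singh, Phys. Rev. E \textbf{55}, 7153 (1997).
\bibitem{GotzeBook} W. G\"otze, \emph{Complex Dynamics of Glass-Forming Liquids} (Oxford University Press, 2009).
\bibitem{Haussmann} R. Haussmann, Z. Phys. B \textbf{79}, 143 (1990).
\bibitem{GS95} W. G\"otze and L. Sj\"ogren, J. Math. Anal. Appl. \textbf{195}, 230 (1995).
\bibitem{Franosch14} T. Franosch, \emph{Long-time limit of correlation functions}, arXiv:1407.8379.
\bibitem{GL} W. G\"otze and M. L\"ucke, Phys. Rev. B \textbf{13}, 3825 (1976).
\bibitem{RR} E. Rabani and D. R. Reichman, J. Chem. Phys. \textbf{116}, 6271 (2002).
\bibitem{Markland11} T. E. Markland \emph{et al.}, Nat. Phys. \textbf{7}, 134 (2011); arXiv:1011.0015.
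\bibitem{Markland12} T. E. Markland \emph{et al.}, J. Chem. Phys. \textbf{136}, 074511 (2012); arXiv:1111.4191.
\bibitem{CL} L. F. Cugliandolo and G. Lozano, Phys. Rev. Lett. \textbf{80}, 4979 (1998).
\bibitem{Bera} S. Bera, K. Y. Venkata Lokesh, and S. Banerjee, arXiv:2105.13376.
\bibitem{Winer} M. Winer, C. L. Baldwin, R. Barney, V. Galitski, and B. Swingle, arXiv:2311.04968.
\bibitem{Das} A. Das, E. Rabani, K. Miyazaki, and U. Harbola, \emph{Structural relaxation in quantum supercooled liquids: A mode-coupling approach}, arXiv:2010.03723.
\bibitem{Das2} A. Das, E. Rabani, K. Miyazaki, and U. Harbola, J. Chem. Phys. \textbf{154}, 164512 (2021).
\bibitem{Das3} A. Das, G. Krishnan, E. Rabani, and U. Harbola, Phys. Rev. E \textbf{105}, 054136 (2022).
\bibitem{Schofield} P. Schofield, Phys. Rev. Lett. \textbf{4}, 239 (1960).
\end{thebibliography}

\end{document}
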